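\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\oK}{\overline{K}}

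\begin{document}

\title[Cohomological dimension of Stein surfaces]{On the cohomological dimension of the function field of a Stein surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benoist's theorem that the meromorphic functions on a connected normal Stein surface form a field of cohomological dimension $2$. It uses only Galois cohomology and classical complex geometry. The argument also recovers the period-index theorem and Serre's conjecture~II for these fields, as well as the real form of the theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a connected normal Stein space of dimension $n$. For every nonzero holomorphic function $a$ on $S$, the open set $U_a:=\{a\neq 0\}$ has the homotopy type of a CW complex of dimension $\leq n$. The field $\cM(S)$ of meromorphic functions is obtained by inverting all these functions, so one expects its Galois cohomology to vanish above degree $n$.

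The obstacle lies at infinity. The zero set of $a$ may have infinitely many components, and singularities of unbounded complexity. To pass from topology to Galois theory, one has to deal with all of them on a single cover of finite degree. This article explains a short way of doing so when $n=2$.

\subsection{Cohomological dimension}

A field $K$ with absolute Galois group $\Gamma$ satisfies $\cd(K)\leq n$ if $H^k(\Gamma,M)=0$ for all $k>n$ and all finite $\Gamma$-modules $M$. The equality $\cd(\cM(S))=1$ for noncompact Riemann surfaces is due to M.~Artin (see \cite[Proposition 3.7]{Guralnick}). The case of surfaces was settled by Benoist \cite[Theorem 0.1]{Ben}, and it is the result that we reprove.

\begin{thm}[Theorem \ref{thcd}]
\label{main}
The meromorphic functions on a connected normal Stein surface form a field of cohomological dimension $2$.
\end{thm}

\subsection{Strategy of the proof}

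Set $K:=\cM(S)$. The geometric content of the proof is Proposition \ref{kill}: a class of positive degree in $H^*(U_a,\Z/m)$ vanishes once one has extracted the $m$-th root of one meromorphic function and removed a curve. The spectral sequences of the finite Galois covers of the $U_a$ therefore degenerate in the limit, which gives the next statement.

\begin{thm}[Theorem \ref{thcomp}]
\label{compintro}
For every finite module $M$ over the absolute Galois group $\Gamma$ of $K$, and every $k\geq 0$, one has $H^k(\Gamma,M)\simeq\colim_a H^k(U_a,M)$.
\end{thm}

The right-hand side is zero for $k\geq 3$, so $\cd(K)\leq 2$. A quaternion algebra gives the opposite inequality.

\subsection{Applications}

Three further theorems of \cite{Ben} follow with little extra work: the equality of period and index over $K$ (Theorem \ref{thpi}), Serre's conjecture~II over $K$ (Theorem \ref{thSerre}), and the version of Theorem \ref{main} for surfaces with an antiholomorphic involution (Theorem \ref{threal}). They are Theorems 0.4, 0.7 and 0.2 of \cite{Ben}. We do not return to the other real results of that article.

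\subsection{Relation to earlier work}

Benoist derives Theorem \ref{main} from a comparison theorem between \'etale and singular cohomology, valid generically for constructible sheaves on finitely presented $\cO(S)$-schemes \cite[Theorem 0.12]{Ben}. Theorem \ref{compintro} is a special case of it, and the general case is neither used nor reproved here. Comparison theorems in all dimensions are known over Stein compacta \cite{Bencompacta} and for the ring $\cO(S)$ itself \cite{BH, Benalgebras}, but they do not compute the cohomology of $\cM(S)$.

We keep the guiding idea of \cite{Ben}, which descends from Artin's comparison theorem \cite[XI, \S 4]{SGA4}: singular cohomology classes should be killed on covers. We also keep its plan in degree $2$, which is to remove the ramification of a class on a cyclic cover and then to view the class as a Chern class. In particular, Lemma \ref{Chern}~(ii) and the divisor $A$ in Lemma \ref{moving} come from \cite[Corollary 4.17 and Lemma 4.8]{Ben}. We prove both from scratch. The simplifications are the following.

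\begin{enumerate}[(i)]
\item We work with the Galois group of $K$ instead of the \'etale site of the nonnoetherian ring $\cO(S)$. The analytification functor, the algebraization theorems, and the d\'evissage and hypercovering arguments of \cite[\S\S 1--3 and \S 5]{Ben} are replaced by the half-page proof of Theorem \ref{thcomp}.
\item In \cite[\S 4]{Ben}, a Bertini theorem gives a branch divisor with normal crossings, the singularities of the cyclic cover are determined, and the class is extended along chains of rational curves. We prescribe the branch divisor only near a countable set of points, and we need no information on the singularities of the cover. This way of choosing a cyclic extension is borrowed from the study of Brauer groups of henselian local rings \cite[proof of Theorem 2.1]{CTOP} (see also \cite{FS}), where the set of points is finite.
\item In degree $1$, we replace the Grauert--Remmert extension theorem for coverings by a line bundle, the rank one case of Deligne's canonical extension \cite{Deligne}.
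\end{enumerate}

\subsection{Structure of the article}

Section \ref{secgen} lists the classical theorems that we use and draws three lemmas from them. Cohomology classes are killed in Section~\ref{seckill}, and Theorem \ref{main} is proved in Section \ref{seccd}. Section \ref{secappl} contains the applications.

\section{Stein surfaces, their covers and their models}
\label{secgen}

Complex spaces are Hausdorff and second-countable. From now on, a \textit{surface} is a connected normal complex space of dimension $2$. Its singular locus is closed and discrete. A subset of a surface is \textit{thin} if it is closed, analytic and nowhere dense. Throughout, $S$ is a Stein surface, $K:=\cM(S)$, and $m\geq 1$ is an integer.

\subsection{Classical results}

Besides the basic theory of complex spaces \cite{GRCoherent} (normalization, Riemann's extension theorem, Remmert's proper mapping theorem), we rely on four results.

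\begin{enumerate}[(T1)]
\item (Cartan, see \cite{GRStein}.) Coherent sheaves on a Stein space are globally generated and have no higher cohomology. Hence $K=\Frac(\cO(S))$, every thin subset of $S$ lies in the zero set of a nonzero $a\in\cO(S)$, and $\cO(S)$ contains local coordinates at every smooth point. The open sets $U_a=\{a\neq0\}$ are Stein, as is every complex space finite over $S$.

\item (Andreotti--Frankel, Hamm \cite{Hamm1, Hamm2}.) A Stein space of dimension $n$ is homotopy equivalent to a CW complex of dimension $\leq n$.

\item (Grauert, Grauert--Remmert, see \cite[Chapters III and IV]{BS}.) Let $\pi:X\to T$ be a proper holomorphic map and let $\cF$ be a coherent sheaf on $X$. The sheaves $\RR^j\pi_*\cF$ are coherent, and they vanish if all fibers have dimension $<j$. If $\cL$ is a $\pi$-ample line bundle and $s\in T$, then $\pi^*\pi_*(\cF\otimes\cL^{\otimes l})\to\cF\otimes\cL^{\otimes l}$ is onto along $\pi^{-1}(s)$ for $l\gg0$.

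\item (Resolution of singularities, see \cite{Wlodarczyk}.) Let $T$ be a surface and let $a\in\cO(T)$ be nonzero. There are a smooth surface $X$ and a proper holomorphic map $\pi:X\to T$ such that the reduced curve $D:=\{\pi^*a=0\}$ has normal crossings. The map $\pi$ is an isomorphism over the complement of a closed discrete set $\Theta\subset \Sing(T)\cup\{a=0\}$. Over a neighborhood of $s\in\Theta$, it is a finite composition of blow-ups with centers above $s$. The automorphisms of $T$ that preserve $\{a=0\}$ lift to $X$.
\end{enumerate}

To obtain (T4), take the canonical desingularization of $T$ and blow up the points where $D$ does not have normal crossings until none is left. The assertion on automorphisms is only used in \S\ref{parSerre}.

\subsection{Finite covers}

The next lemma is well known.

\begin{lem}
\label{covers}
Let $L$ be an extension of $K$ of finite degree $d$.
\begin{enumerate}[(i)]
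\item There are a Stein surface $S_L$ and a finite surjective holomorphic map $p:S_L\to S$ such that $\cM(S_L)=L$ as extensions of $K$.
\item If $T$ is a surface that is finite and surjective over $S$, every $K$-embedding $L\to\cM(T)$ is induced by a unique holomorphic map $T\to S_L$ over $S$.
\item If $L/K$ is Galois, the resulting action of $\Gal(L/K)$ on $S_L$ makes $p$ a principal covering over some $U_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L=K(t)$. After rescaling $t$, its monic minimal polynomial $P$ lies in $\cO(S)[z]$. Let $S_L$ be the normalization of $\{P=0\}\subset S\times\CC$, and write $t$ also for the last coordinate. This space is finite over $S$, hence Stein. Choose $a\neq0$ vanishing on $\Sing(S)$ and on the zeros of the discriminant of $P$. The dense open set $p^{-1}(U_a)$ is a $d$-sheeted covering of $U_a$.

As $S$ is normal, a holomorphic function on $U_a$ that is locally bounded on $S$ belongs to $\cO(S)$. Each connected component of $p^{-1}(U_a)$ thus yields a factor $\prod_x(z-t(x))$ of $P$ in $\cO(S)[z]$, where $x$ runs over its sheets. Since $P$ is irreducible, $S_L$ is connected. In the same way, for $h\in\cO(S_L)$, the sum $Q(z):=\sum_x h(x)P(z)/(z-t(x))$ over all the sheets lies in $\cO(S)[z]$. As $h=Q(t)/P'(t)$, we get $\cM(S_L)=K(t)$, which is (i).

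In (ii), the image of $t$ in $\cM(T)$ is integral over $\cO(S)$, hence holomorphic. It defines a map $T\to\{P=0\}$, which lifts to $S_L$ because $T$ is normal. Uniqueness holds because $(p,t)$ is injective over $U_a$. In (iii), one has $P=\prod_\gamma(z-\gamma t)$. So for $x\in p^{-1}(U_a)$, the values $(\gamma t)(x)$ are the $d$ distinct roots of $P$ at $p(x)$, and the Galois group acts simply transitively on the fiber through $x$.
\end{proof}

\subsection{Line bundles on models}

A \textit{model} of $S$ is a proper holomorphic map $\pi:X\to S$ from a smooth surface that is an isomorphism over the complement of a thin set. Since $S$ is normal of dimension $2$, the fibers of $\pi$ are connected of dimension $\leq 1$, the map $\pi$ is an isomorphism over the complement of a closed discrete set, and $\cM(X)=K$.

\begin{lem}
\label{Chern}
Let $\pi:X\to S$ be a model.
\begin{enumerate}[(i)]
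\item Every holomorphic line bundle on $X$ has a nonzero section.
\item Every class in $H^2(X,\Z/m)$ vanishes on the complement of a thin set.
\end{enumerate}
\end{lem}

\begin{proof}
The direct image of a line bundle is coherent and nonzero, so (T1) gives (i).

For any sheaf $\cF$ on $X$ and any $j>0$, the sheaf $\RR^j\pi_*\cF$ is supported on a closed discrete set, and so has no higher cohomology. By the Leray spectral sequence, $H^k(X,\cF)$ therefore vanishes as soon as $H^k(S,\pi_*\cF)$ and $\RR^k\pi_*\cF$ do. This gives $H^2(X,\cO_X)=0$ by (T1) and (T3). It also gives $H^3(X,\Z)=0$, by (T2) and because the fibers of $\pi$ are connected of real dimension $\leq 2$. Both arrows
$$H^1(X,\cO_X^*)\xrightarrow{c_1}H^2(X,\Z)\to H^2(X,\Z/m)$$
are thus onto. By (i), every line bundle is trivial outside a thin set, whence (ii).
\end{proof}

The following lemma is what allows us to treat infinitely many points at once.

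\begin{lem}
\label{moving}
Let $\pi:X\to S$ and $D$ be as in \textup{(T4)}, and let $\Sigma\subset X$ be countable. There exists $f\in K^*$ such that $\dv(f)=D$ near each point of $\Sigma$.
\end{lem}

\begin{proof}
Fix $s\in\Theta$. As $\pi$ is a composition of blow-ups near $s$, some combination $A_s$ of their exceptional divisors is $\pi$-ample over a neighborhood of $s$. It is supported on $\pi^{-1}(s)$. By (T3), after replacing $A_s$ with a multiple, the map $\pi^*\pi_*\cF\to\cF$ is onto along $\pi^{-1}(s)$ for both $\cF=\cO_X(A_s)$ and $\cF=\cO_X(A_s-D)$. The sum $A:=\sum_s A_s$ is locally finite. For $\cF=\cO_X(A)$ and $\cF=\cO_X(A-D)$, the map $\pi^*\pi_*\cF\to\cF$ is onto everywhere, so these two line bundles are globally generated by (T1).

In each of their Fr\'echet spaces of sections, vanishing at a given point therefore defines a closed hyperplane. Baire's theorem provides nonzero sections $u$ of $\cO_X(A-D)$ and $v$ of $\cO_X(A)$ that vanish at no point of $\Sigma$. Take $f:=1_D\cdot u/v$, where $1_D$ is the canonical section of $\cO_X(D)$.
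\end{proof}

\section{Killing cohomology classes on cyclic covers}
\label{seckill}

Let $Z\subset S$ be thin and let $L/K$ be finite. We say that $\alpha\in H^k(S\setminus Z,\Z/m)$ \textit{dies in} $L$ if its pull-back to $S_L$ vanishes on the complement of a thin set containing $p^{-1}(Z)$. We prove in Proposition \ref{kill} that every class of positive degree dies in a cyclic extension. In this section, coefficients are $\Z/m$ when they are not displayed.

\subsection{Residues}

Let $Y$ be a complex manifold of dimension $2$. We recall three consequences of the Thom isomorphism. First, removing a closed discrete subset of $Y$ does not change $H^2(Y)$. Second, a smooth closed curve $C\subset Y$, possibly disconnected, gives rise to an exact sequence
\begin{equation}
\label{Gysin}
H^2(Y)\to H^2(Y\setminus C)\xrightarrow{\Res_C}H^3_C(Y)\simeq H^1(C),
\end{equation}
compatible with restriction to open subsets of $Y$. Third, let $q:Y\to X$ be a holomorphic map to another such manifold, and let $D\subset X$ be a smooth closed curve such that $q^*D=eC$ as divisors, with $e\geq1$. Then
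\begin{equation}
\label{respull}
\Res_C(q^*\alpha)=e\cdot(q|_C)^*\Res_D(\alpha)\quad\textrm{ for all }\alpha\in H^2(X\setminus D).
\end{equation}
Indeed, the Thom class of $D$ pulls back to $e$ times that of $C$, because a local equation of $D$ has winding number $e$ along a small loop around $C$.

\subsection{Extending classes of degree \texorpdfstring{$2$}{2}}

A \textit{marking} of a curve $D$ is a countable subset $\Sigma\subset D$ that contains $\Sing(D)$ and meets every irreducible component of $D$. Markings exist by second-countability.

\begin{lem}
\label{extend}
Let $q:Y\to X$ be a proper surjective holomorphic map of smooth surfaces. Let $D\subset X$ be a reduced normal crossings curve with a marking $\Sigma$. Assume that each point of $\Sigma$ has a neighborhood $W$ on which $D$ has an equation $h$ such that $q^*h$ is an $m$-th power in $\cO(q^{-1}(W))$. Then, for every $\alpha\in H^2(X\setminus D)$, the class $q^*\alpha$ extends to $Y$.
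\end{lem}

\begin{proof}
Consider the curve $E:=q^{-1}(D)$. Let $\Delta\subset E$ be the closed discrete set formed by the singular points of $E$ and the isolated points of $q^{-1}(\Sing(D))$. By (\ref{Gysin}) applied in $Y\setminus\Delta$, it is enough to show that $\Res_C(q^*\alpha)=0$ for every connected component $C$ of $E\setminus\Delta$. By the choice of $\Delta$, either $q(C)$ avoids $\Sing(D)$, or it is a single point of $\Sing(D)$.

Suppose that $q(C)$ avoids $\Sing(D)$. Then (\ref{respull}) applies to the map $(Y\setminus E)\cup C\to X\setminus\Sing(D)$, with $e$ the multiplicity of $C$ in $q^*D$. If $q(C)$ is a point, then $(q|_C)^*$ is zero on $H^1$. If not, the closure of $C$ maps onto an irreducible component of $D$, since $q$ is proper. This component contains a point of $\Sigma$, so $C$ meets one of the open sets $q^{-1}(W)$. As $e$ is the order of $q^*h$ along $C$, it is a multiple of $m$. The residue is zero in both cases.

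Suppose that $q(C)$ is a singular point of $D$. Shrink its neighborhood $W$ to a bidisc with coordinates $x,y$ such that $h=xy$. For an invertible function $g$, let $[g]$ be the pull-back by $g$ of the generator of $H^1(\CC^*)$. Since $W\setminus D$ retracts onto a torus, and since $[y]\cup[y]$ comes from $H^2(\CC^*)=0$, the group $H^2(W\setminus D)$ is generated by
$$[x]\cup[y]=[h]\cup[y].$$
Now $q^*[h]=0$ because $q^*h$ is an $m$-th power. So $q^*\alpha$ vanishes on $q^{-1}(W)\setminus E$. As $q^{-1}(W)$ is a neighborhood of the whole of $C$, the residue is again zero.
\end{proof}

Only the case $d=1$ of the next lemma is needed for Theorem \ref{main}.

\begin{lem}
\label{kill2}
Let $a\in\cO(S)$ be nonzero and vanish on $\Sing(S)$. Let $\pi:X\to S$ and $D$ be as in \textup{(T4)}, so that $X\setminus D=U_a$, and let $\Sigma$ be a marking of $D$. Let $f\in K^*$ and $d\geq1$ be such that $\dv(f)=dD$ near each point of $\Sigma$. Then every $\alpha\in H^2(U_a)$ dies in $L:=K(f^{1/dm})$.
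\end{lem}

\begin{proof}
Take the irreducible component of $S_L\times_SX$ that contains $p^{-1}(U_a)$, normalize it and resolve its singularities. We obtain a model $\nu:Y\to S_L$ and a proper surjective map $q:Y\to X$ with $\pi\circ q=p\circ\nu$. Set $z:=f^{1/dm}\in L=\cM(Y)$.

On a small bidisc $W$ around a point of $\Sigma$, invertible functions are $d$-th powers, so $f=h^d$ for some equation $h$ of $D$. On $q^{-1}(W)$, the identity $z^{dm}=(q^*h)^d$ shows that $z$ is holomorphic, and that $q^*h/z^m$ is a locally constant root of unity. Hence $q^*h$ is an $m$-th power. By Lemma \ref{extend}, the class $q^*\alpha$ extends to $Y$. By Lemma~\ref{Chern}~(ii) applied to $\nu$, it vanishes outside a thin subset of $Y$. The image of this subset in $S_L$ is thin, and $\nu$ is an isomorphism over the complement of a thin set, so $\alpha$ dies in $L$.
\end{proof}

\subsection{Classes of arbitrary degree}

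\begin{prop}
\label{kill}
Let $Z\subset S$ be thin, and let $\alpha\in H^k(S\setminus Z,\Z/m)$ with $k\geq1$. There exists $f\in K^*$ such that $\alpha$ dies in $K(f^{1/m})$.
\end{prop}

\begin{proof}
We may replace $S\setminus Z$ with $U_a$, where $a\neq0$ vanishes on $Z\cup\Sing(S)$. Let $X$ and $D$ be as in (T4), so that $X\setminus D=U_a$.

If $k\geq3$, then $\alpha=0$ by (T2). If $k=2$, choose a marking of $D$, let $f$ be given by Lemma \ref{moving}, and apply Lemma \ref{kill2} with $d=1$.

If $k=1$, identify $\Z/m$ with the group $\mu_m$ of $m$-th roots of unity. Then $\alpha$ is the class of a principal $\mu_m$-covering $\rho:U'\to X\setminus D$. For $W\subset X$ open, let $\cL(W)$ consist of the holomorphic functions $g$ on $\rho^{-1}(W\setminus D)$ such that $g(\zeta u)=\zeta g(u)$ for $\zeta\in\mu_m$, and such that $|g|$, viewed as a function on $W\setminus D$, is locally bounded on $W$.

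The sheaf $\cL$ is a line bundle on $X$. Indeed, let $W$ be a bidisc in which $D=\{xy=0\}$. The equivariant holomorphic functions on $\rho^{-1}(W\setminus D)$ are the functions $x^{i/m}y^{j/m}\varphi$ with $\varphi\in\cO(W\setminus D)$, where $0\leq i,j<m$ are determined by the monodromy of $\rho$. As $i/m$ and $j/m$ lie in $[0,1)$, such a function is locally bounded exactly when the Laurent series of $\varphi$ has no negative exponent, that is, when $\varphi\in\cO(W)$. The same argument works with $j=0$ at a smooth point of $D$, and with $i=j=0$ outside $D$.

By Lemma \ref{Chern} (i), there is a nonzero $g\in\cL(X)$. Its power $f:=g^m$ descends to $X\setminus D$ and extends holomorphically to $X$, so $f\in K^*$. Away from the zeros of $f$, the function $g$ identifies $\rho$ with the covering $\{z^m=f\}$. This covering acquires a section once $f^{1/m}$ is adjoined, so $\alpha$ dies in $K(f^{1/m})$.
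\end{proof}

\section{Galois cohomology and cohomological dimension}
\label{seccd}

Fix an algebraic closure $\oK$ of $K$, set $\Gamma:=\Gal(\oK/K)$, and let $M$ be a finite $\Gamma$-module.

\subsection{Computing Galois cohomology}

Consider a finite Galois extension $L\subset\oK$ of $K$ such that $\Gamma$ acts on $M$ through $G:=\Gal(L/K)$, and an open set $U=U_a$. Let $V\subset S_L$ be the inverse image of $U$. We call $(L,U)$ \textit{admissible} if $V\to U$ is a principal $G$-covering. By Lemma \ref{covers}, admissible pairs form a directed set, in which $L$ grows and $U$ shrinks, and the transition maps $V'\to V$ are equivariant with respect to $G'\to G$.

An admissible pair defines a local system $(V\times M)/G$ on $U$, which we also denote by $M$. These local systems are compatible with restriction. Pulling back by the classifying maps $U\to BG$ gives compatible morphisms $H^k(G,M)\to H^k(U,M)$.

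\begin{thm}
\label{thcomp}
For all $k\geq0$, these morphisms induce an isomorphism
\begin{equation}
\label{comp}
H^k(\Gamma,M)\xrightarrow{\ \sim\ }\colim_aH^k(U_a,M).
\end{equation}
\end{thm}

\begin{proof}
They are the edge maps of the Cartan--Leray spectral sequences
\begin{equation}
\label{CL}
E_2^{r,s}=H^r(G,H^s(V,M))\implies H^{r+s}(U,M)
\end{equation}
(see \cite[\S 5.2]{Tohoku}). These are functorial in the admissible pair, and we pass to their directed colimit. Each $V$ is the complement of a thin subset of a surface, hence is connected. The row $s=0$ thus has colimit $\colim H^r(G,M)=H^r(\Gamma,M)$.

It remains to see that the rows $s>0$ have colimit zero. A cochain of $G$ takes finitely many values, and $M$ is a finite sum of cyclic groups. So it suffices to show that any $\alpha\in H^s(V,\Z/m)$ with $s>0$ pulls back to zero for some larger admissible pair. By Proposition \ref{kill} applied to the Stein surface $S_L$, the class $\alpha$ dies in a finite extension of $L$. Embed the latter in a finite Galois extension $L'\subset\oK$ of $K$. By Lemma \ref{covers} (ii), the pull-back of $\alpha$ to $S_{L'}$ vanishes outside a thin set. The image of this set in $S$ is thin, and we choose $U'\subset U$ disjoint from it with $(L',U')$ admissible.
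\end{proof}

If $K\subset K'\subset L$, the inverse image of $U$ in $S_{K'}$ is the quotient of $V$ by $\Gal(L/K')$. It follows that (\ref{comp}) turns restriction to a finite extension $K'$ of $K$ into pull-back to $S_{K'}$. We will use this in Section \ref{secappl}.

\subsection{The main theorem}

\begin{thm}
\label{thcd}
One has $\cd(\cM(S))=2$ for every connected normal Stein surface $S$.
\end{thm}

\begin{proof}
By (T2), local systems on the Stein spaces $U_a$ have no cohomology in degrees $\geq3$. Theorem \ref{thcomp} now gives $\cd(K)\leq2$.

Let $x,y\in\cO(S)$ be local coordinates centered at a smooth point. Taylor expansion embeds $\cO(S)$ in $\CC[[x,y]]$, and hence $K$ in $F:=\CC((x))((y))$. Since $x$ is not a square in $\CC((x))$, every nonzero element $u^2-xv^2$ with $u,v\in F$ has even $y$-adic valuation. So $y$ is not a norm from $F(\sqrt{x})$, and the quaternion algebra $(x,y)$ is not split over $F$, let alone over $K$. Its class in $\Br(K)[2]=H^2(\Gamma,\Z/2)$ is nonzero.
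\end{proof}

\section{Applications}
\label{secappl}

\subsection{The period-index problem}

\begin{thm}
\label{thpi}
Every central division algebra over $K$ is cyclic, and its index equals its period.
\end{thm}

\begin{proof}
Let $\eta\in\Br(K)$ have order $m$, and view it in $H^2(\Gamma,\mu_m)\simeq H^2(\Gamma,\Z/m)$. By Proposition \ref{kill}, its image under (\ref{comp}) dies in some $L=K(f^{1/m})$. By Theorem \ref{thcomp} applied to $S_L$, the field $L$ splits $\eta$. Therefore $m\mid\ind(\eta)\mid[L:K]\mid m$. These integers are equal, so the cyclic extension $L$ is a maximal subfield of the division algebra of class $\eta$.
\end{proof}

\subsection{Serre's conjecture II}
\label{parSerre}

Let $K^{\ab}\subset\oK$ be the maximal abelian extension of $K$. The use of a norm in the next proof follows \cite[Theorem 2.2]{CTOP} and \cite[Proposition 4.15]{Ben}.

\begin{prop}
\label{propab}
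One has $\cd(K^{\ab})\leq1$.
\end{prop}

\begin{proof}
Let $L\subset\oK$ be a Galois extension of $K$ of finite degree $d$, with group $G$. We first show that any $\eta\in H^2(\Gal(\oK/L),\Z/m)$ vanishes over $LK^{\ab}$. By (\ref{comp}), represent $\eta$ by a class on $U_a\subset S_L$. We may assume that $a$ vanishes on $\Sing(S_L)$ and, after replacing it with its norm, that it is $G$-invariant. Then $G$ acts on the pair $(X,D)$ that (T4) associates with $(S_L,a)$. Choose a $G$-stable marking $\Sigma$ of $D$. Lemma \ref{moving} gives $g\in L^*$ with $\dv(g)=D$ near $\Sigma$. Its norm $f\in K^*$ satisfies $\dv(f)=dD$ near $\Sigma$. By Lemma \ref{kill2} and Theorem \ref{thcomp}, the class $\eta$ vanishes over $L(f^{1/dm})\subset LK^{\ab}$.

Now set $N:=\Gal(\oK/K^{\ab})$ and let $M$ be a finite $N$-module. Choose $L$ as above so that $N':=\Gal(\oK/LK^{\ab})$ acts trivially on $M$. The field $LK^{\ab}$ is a union of finite Galois extensions of $K$, and the previous paragraph applied to each of them shows that $H^2(N',M)=0$. As $\cd(N)\leq\cd(\Gamma)=2$, the surjection $\Ind_{N'}^NM\to M$ induces a surjection $H^2(N',M)\to H^2(N,M)$. Hence $H^2(N,M)=0$ for all finite $M$, and $\cd(N)\leq1$ by \cite[I.3.1, Proposition 11]{Serre}.
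\end{proof}

\begin{thm}
\label{thSerre}
Torsors under simply connected semisimple algebraic groups over $K$ are trivial.
\end{thm}

\begin{proof}
By \cite[Theorem 1.2 (v)]{CTGP}, this holds over any field $F$ of characteristic $0$ such that $\cd(F)\leq2$, such that $\cd(F^{\ab})\leq1$, and such that period and index agree over all finite extensions of $F$. The field $K$ satisfies these conditions by Theorem \ref{thcd}, Proposition \ref{propab}, and Theorem \ref{thpi} applied to the surfaces $S_L$.
\end{proof}

\subsection{The real case}

Let $\sigma$ be an antiholomorphic involution of $S$, with fixed locus $S^\sigma$. It acts on $K$ by $f\mapsto\overline{f\circ\sigma}$, and we let $K_0$ be the fixed field. (In \cite[Theorem 0.2]{Ben}, the involution may also exchange two connected components. The fixed field is then the field of meromorphic functions on one of them, so that case is covered by Theorem \ref{thcd}.)

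\begin{thm}
\label{threal}
If $S^\sigma$ is discrete, then $\cd(K_0)=2$ and $K_0$ cannot be ordered. If $S^\sigma$ is not discrete, then $\cd(K_0)=\infty$ and $K_0$ can be ordered.
\end{thm}

\begin{proof}
The absolute Galois group of an ordered field contains an involution, hence has infinite cohomological dimension. So it is enough to prove that $\cd(K_0)=2$ in the first case and that $K_0$ can be ordered in the second.

Assume that $S^\sigma$ is discrete. Let $L\supset K$ be a finite Galois extension of $K_0$. The action of $\Gal(L/K)$ on $S_L$ extends to $\Gal(L/K_0)$. Namely, with the notation of the proof of Lemma \ref{covers}, an element $\gamma\notin\Gal(L/K)$ acts by the lift $\phi$ to $S_L$ of the map
$$S_L\to\{P=0\},\qquad x\mapsto\big(\sigma(p(x)),\overline{(\gamma t)(x)}\big),$$
which is the unique antiholomorphic map such that $\gamma h=\overline{h\circ\phi}$ for all $h\in L$. Since $S^\sigma$ is thin, the smooth $\sigma$-stable sets $U=U_a$ disjoint from $S^\sigma$ are cofinal among the $U_a$. For $U$ small enough, $V\to U/\sigma$ is then a principal $\Gal(L/K_0)$-covering. We saw in the proof of Theorem \ref{thcomp} that the higher cohomology of the spaces $V$ vanishes in the colimit. The spectral sequences (\ref{CL}) of these coverings therefore give
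$$H^k(\Gal(\oK/K_0),M)\simeq\colim_UH^k(U/\sigma,M)$$
for every finite $\Gal(\oK/K_0)$-module $M$. The right-hand side is zero for $k>4$, as $U/\sigma$ is a manifold of real dimension $4$. So $\cd(K_0)$ is finite, and it equals $\cd(K)=2$ by \cite[I.3.3, Proposition 14]{Serre}.

Assume that $S^\sigma$ is not discrete. It then contains a smooth point of $S$. As $\cO(S)=\cO(S)^\sigma\otimes_\R\CC$, there are local coordinates $x,y\in\cO(S)^\sigma$ centered at this point. In these coordinates $\sigma$ is complex conjugation, so invariant functions have real Taylor coefficients. This embeds $K_0=\Frac(\cO(S)^\sigma)$ in $\R((x))((y))$, which can be ordered.
\end{proof}

\end{document}
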